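\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Eb{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Gconf{\mathbb{G}^{\mathrm{conf}}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Oc{\mathcal{O}}
\newcommand\ind{\mathbf{1}}
\newcommand\alstar{\alpha^{\star}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sub}{sub}

\title{Superconcentration in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much does the independence number of a random $d$-regular graph on $N$ vertices fluctuate? For very large $d$ the fluctuations are known to be bounded. For any specific degree, the best available bound has been the order $\sqrt N$ given by Azuma's inequality.

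We prove that Azuma's bound is never sharp: for every $d\ge3$ the variance is $\Oc(N/\log N)$, with exponential tails on the corresponding scale. The phenomenon is universal. The same bound holds for every isomorphism-invariant parameter that changes by a bounded amount under a switching, including the maximum cut, the minimum bisection, the domination number and the free energies of spin systems. In this generality the bound is optimal up to a factor $\log N$.

The method also shows that maximum independent sets are chaotic in every degree: $o(N)$ random switchings suffice to decorrelate them. In sparse Erd\H{o}s--R\'enyi graphs, where the variance is linear, it shows that counts of small subgraphs account for almost all of the variance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gb_{N,d}$ be chosen uniformly from the simple $d$-regular graphs on $\{1,\dots,N\}$, and write $\alpha(G)$ for the independence number of $G$. For each $d\ge3$ the ratio $\alpha(\Gb_{N,d})/N$ converges in probability to a constant $\alstar_d$ \cite{BGT}. Bollob\'as \cite{Bol} and Frieze and {\L}uczak \cite{FL} found its asymptotics as $d\to\infty$, and Ding, Sly and Sun \cite{DSS} determined it for all sufficiently large $d$. For specific degrees there are the replica upper bounds of Harangi \cite{Har} and the second moment lower bounds of Gerencs\'er and Harangi \cite{GH}.

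Here we study the next question: how far is $\alpha(\Gb_{N,d})$ from its mean? Azuma's inequality bounds the variance by $\Oc(N)$; see \cite[Theorem 2.19]{Wor}. This is the concentration result used in \cite{GH}, and it is the standard one for optimization problems on random regular graphs. For $d\ge d_0$, with an unspecified $d_0$, the independence number has bounded fluctuations \cite{DSS}. That proof rests on an exact description of the clusters of large independent sets, and the description is known to fail for $d\le19$ \cite{Har}. As far as we know, the bound $\Oc(N)$ has not been improved for any explicit degree. Nor has it been improved for the maximum cut or the minimum bisection in any degree.

An improvement must use regularity, because in sparse Erd\H{o}s--R\'enyi graphs the variance of the independence number really is of order $N$. For diluted spin glasses, Parisi and Rizzo \cite{PR} predicted this contrast between locally homogeneous and inhomogeneous models. A variance of smaller order than the classical bound is called \emph{superconcentration}. The best known examples are first passage percolation \cite{BKS} and the Sherrington--Kirkpatrick model \cite{Cha}.

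\subsection{Our bounds}
We show that the independence number is superconcentrated in every degree.

\begin{theorem}\label{thm:ind}
For every $d\ge3$ there are constants $C_d,c_d>0$ such that $\alpha=\alpha(\Gb_{N,d})$ satisfies
\[
\Var\alpha\le C_d\frac{N}{\log N}
\quad\text{and}\quad
\Pb\Big(|\alpha-\Eb\alpha|\ge t\sqrt{N/\log N}\Big)\le C_de^{-c_dt}\quad(t\ge0).
\]
\end{theorem}

This is a special case of a theorem that needs no information about the problem being optimized. Let $\Gconf_{N,d}$ be the random multigraph of the configuration model. A \emph{switching} replaces two edges $v_1v_2$ and $v_3v_4$ by $v_1v_3$ and $v_2v_4$.

\begin{definition}
A \emph{graph parameter} is a real function of $d$-regular multigraphs on $\{1,\dots,N\}$ that takes equal values on isomorphic multigraphs.\footnote{It may depend on $N$ in an arbitrary way.} It is \emph{$L$-Lipschitz} if a switching changes it by at most $L$.
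\end{definition}

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $d\ge3$ and $N\ge2$ with $dN$ even, let $F$ be an $L$-Lipschitz graph parameter with $L>0$, and put
\[
\sigma^2=L^2\,dN\,\frac{\log d}{\log N}.
\]
Then on $\Gconf_{N,d}$ we have
\[
\Var F\le C\sigma^2\quad\text{and}\quad\Pb\big(|F-\Eb F|\ge t\sigma\big)\le Ce^{-ct}\quad(t\ge0).
\]
For fixed $d$ the same holds on $\Gb_{N,d}$, with constants depending on $d$.
\end{theorem}

Azuma's inequality gives the variance bound $\Oc(L^2dN)$ from the Lipschitz condition alone. Theorem~\ref{thm:main} says that isomorphism invariance always improves on this when $d=N^{o(1)}$. Table~\ref{tab} lists some parameters that are covered.

\begin{table}[h]
\centering
\begin{tabular}{l|c}
parameter & $L$\\\hline
independence number & $1$\\
maximum cut, minimum bisection & $2$\\
domination number, treewidth & $2$\\
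$\log Z$, hard-core model with fugacity $\lambda$ & $2\log(1+\lambda)$\\
$\log Z$, finite spin system with edge weights in $[a,b]$, $a>0$ & $2\log(b/a)$
\end{tabular}
\medskip
\caption{Lipschitz graph parameters. For fixed $d$, each has variance $\Oc(N/\log N)$.}
\label{tab}
\end{table}

In this generality the gain cannot be more than polylogarithmic.

\begin{theorem}\label{thm:sharp}
For every $d\ge3$ and all large $N$ there is a $2$-Lipschitz graph parameter $F$ with $\Var F(\Gconf_{N,d})\ge c_dN/(\log N)^2$, where $c_d>0$.
\end{theorem}

We do not determine $\alstar_d$, nor the true order of the variance of the independence number, which we expect to be $\Oc(N^{1-c})$. By Theorem~\ref{thm:sharp}, a proof of such a bound would have to use more than symmetry and the Lipschitz property.

\subsection{Applications}
Chatterjee \cite{Cha} showed that, for Gaussian fields, superconcentration goes together with chaos and with the existence of many distant near-optimizers. We prove both properties for random regular graphs.\footnote{For diluted spin glasses, approximate forms of chaos at large connectivity were proved by Chen and Panchenko \cite{CP}.}

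A \emph{selection rule} assigns to each multigraph a random set of vertices, in a way that commutes with relabeling the vertices. Examples are a uniformly random maximum independent set, and the set of vertices that lie in every maximum independent set. Let $G=\Gconf_{N,d}$, and obtain $G_t$ from $G$ by a Poisson number of random switchings with mean $(dN-1)t$; see Section~\ref{sec:operator}.

\begin{theorem}\label{thm:chaos}
Fix $d\ge3$. Apply a selection rule to $G$ and to $G_t$, independently given the two graphs, and call the resulting sets $S$ and $S_t$. Then
\[
\Eb\left(\frac{|S\cap S_t|}{N}-\frac{|S|}{N}\cdot\frac{|S_t|}{N}\right)^2\le C_d\,N^{-c_d\min(t,1)}.
\]
\end{theorem}

Thus, as soon as the number of switchings is much larger than $N/\log N$, the two sets intersect as unrelated sets would. The second moment condition of \cite{GH} asks that pairs of independent sets of density $a$ with intersection density $a^2$ dominate the count. The next corollary shows that this intersection density also occurs at the true optimum, where the second moment method no longer applies.

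\begin{corollary}\label{cor:valleys}
Fix $d\ge3$ and $K\ge2$, and let $\omega_N\to\infty$ with $\omega_N=o(\log N)$. With probability tending to $1$, the graph $\Gb_{N,d}$ has $K$ independent sets, each of size at least $\alpha(\Gb_{N,d})-\omega_NN/\log N$, whose pairwise intersections have size $\big((\alstar_d)^2+o(1)\big)N$.
\end{corollary}

In the Appendix we treat sparse Erd\H{o}s--R\'enyi graphs. There the counts of connected subgraphs with at most $k$ edges account for all but an $\Oc(1/k)$ fraction of the variance of the independence number.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:switch} sketches the argument and collects the spectral facts we need about random switchings.
\item Section~\ref{sec:counts} identifies the slowly varying part of a graph parameter and shows that a typical switching does not change it.
\item Section~\ref{sec:var} proves Theorems~\ref{thm:main} and~\ref{thm:ind}.
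\item Section~\ref{sec:chaos} proves the chaos results, and Section~\ref{sec:sharp} gives the example for Theorem~\ref{thm:sharp}.
\item The Appendix (Section~\ref{sec:ER}) is about Erd\H{o}s--R\'enyi graphs.
\end{itemize}
Throughout, $C$ and $c$ are positive constants that may change from line to line. They are absolute up to the end of Section~\ref{sec:var}, and may depend on $d$ in Sections~\ref{sec:chaos} and~\ref{sec:sharp}.

\section{Switchings in random regular graphs}\label{sec:switch}

\subsection{Proof sketch of Theorem~\ref{thm:main}}
We expand $F$ in eigenfunctions of the random switching chain and cut the expansion at a level $k$. The part above level $k$ relaxes quickly, so its variance is $\Oc(N/k)$. The part below level $k$ is a polynomial of degree at most $k$ in the edge indicators. It inherits the symmetry of $F$, so it depends only on the numbers of small subgraphs.

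Here regularity enters. Around most edges the graph is a regular tree to depth $k$, and a switching of two such edges exchanges identical trees. So most switchings leave the low part unchanged. The low part need not be Lipschitz, and it could change a great deal under the remaining switchings. We control those changes by pairing the low part with $F$ itself in the Dirichlet form. The argument works up to $k\approx\log_dN$.

The principle that the low-degree part of a symmetric function of a random graph is governed by small subgraphs goes back to the work of Friedgut \cite{Fri} on sharp thresholds; see also Bourgain and Kalai \cite{BK}.

\subsection{The switching operator}\label{sec:operator}
Let $\Omega=\{1,\dots,N\}\times\{1,\dots,d\}$ be the set of half-edges and let $M=|\Omega|=dN$. Let $\Mc$ be the set of perfect matchings of $\Omega$, with the uniform measure. A uniform $\pi\in\Mc$ defines $\Gconf_{N,d}$, and we regard graph parameters as functions on $\Mc$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Mc)$.

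The group $\Sym(\Omega)$ acts transitively on $\Mc$. A transposition $\tau=(a\,b)$ fixes $\pi$ if $a$ and $b$ are partners, and otherwise it performs a switching. A \emph{random switching} is the application of a uniformly random transposition.

Let $\pi$ and $\tau$ be uniform and independent, put $\pi'=\tau\pi$, and write $\Delta f=f(\pi')-f(\pi)$. The pair $(\pi,\pi')$ is exchangeable. Define
\[
(\Lc f)(\pi)=\frac2M\sum_{\tau}\big(f(\pi)-f(\tau\pi)\big),
\]
the sum being over all transpositions. Then
\begin{equation}\label{eq:dirichlet}
\langle f,\Lc g\rangle=\frac{M-1}{2}\,\Eb[\Delta f\,\Delta g].
\end{equation}
The operator $e^{-t\Lc}$ averages over a Poisson number of random switchings with mean $(M-1)t$.

The spectrum of this chain is known \cite{DH}. We need only two standard facts about the irreducible representation of $\Sym(\Omega)$ indexed by a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of $M$.
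\begin{itemize}
\item The sum of all transpositions acts on it as the scalar $\frac12\sum_i\mu_i(\mu_i-2i+1)$. This is Frobenius' formula; see \cite{DS}.
\item If $J\subseteq\Omega$ and $\mu_1\ge M-|J|$, then it contains a nonzero vector fixed by $\Sym(\Omega\setminus J)$. This follows from the branching rule \cite{Sag}.
\end{itemize}

For $k\ge0$ with $2k+1\le M$, let $\Pi_k$ be the orthogonal projection of $L^2(\Mc)$ onto the sum of the isotypic components with $\mu_1\ge M-2k-1$. It commutes with the group action and with $\Lc$.

\begin{lemma}\label{lem:spectral}
The following hold.
\begin{itemize}
\item[(a)] $\Lc\ge1$ on functions of mean zero, and $\Lc\ge2k+2$ on the kernel of $\Pi_k$.
\item[(b)] Every function in the range of $\Pi_k$ is a linear combination of the indicators $\ind\{P\subseteq\pi\}$, where $P$ is a partial matching with at most $k$ pairs.
\end{itemize}
\end{lemma}

\begin{proof}
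The scalar in Frobenius' formula is at most $\frac12M(\mu_1-1)$. So on the component indexed by $\mu$, the operator $\Lc$ is a scalar that is at least $(M-1)-(\mu_1-1)=M-\mu_1$. By transitivity, the component with $\mu_1=M$ consists of the constants. This gives (a).

Now take an irreducible subspace with $\mu_1\ge M-2k-1$. It contains a nonzero function fixed by $\Sym(\Omega\setminus J)$ with $|J|=2k+1$. By irreducibility it is spanned by such functions, as $J$ varies. Two perfect matchings that have the same pairs inside $J$ differ by a permutation of $\Omega\setminus J$. Hence a function fixed by $\Sym(\Omega\setminus J)$ depends only on the pairs of $\pi$ inside $J$. It is therefore a linear combination of indicators $\ind\{P\subseteq\pi\}$ with $P$ inside $J$, and such a $P$ has at most $k$ pairs.
\end{proof}

\section{Subgraph counts}\label{sec:counts}

For a multigraph $H$ without isolated vertices, let $\sub(H,G)$ be the number of edge subsets of $G$ that form a copy of $H$.

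\begin{definition}
The \emph{$k$-census} of $G$ is the list of the numbers $\sub(H,G)$ for all connected $H$ with at most $k$ edges.
\end{definition}

\begin{claim}\label{cl:components}
If $H$ has at most $k$ edges, then $\sub(H,G)$ is a function of the $k$-census of $G$.
\end{claim}

\begin{proof}
We use induction on the number of components. Write $H=H_1\sqcup H_2$ with $H_1$ connected. The product $\sub(H_1,G)\sub(H_2,G)$ counts pairs of copies, which we sort by the isomorphism type of their union. Vertex-disjoint pairs contribute a fixed positive multiple of $\sub(H,G)$. Every other union has fewer components than $H$ and at most $k$ edges.
\end{proof}

\begin{lemma}\label{lem:census}
If $F$ is a graph parameter, then $\Pi_kF$ is a function of the $k$-census.
\end{lemma}

\begin{proof}
Let $W\le\Sym(\Omega)$ be the group generated by the permutations of the vertices and the permutations of the half-edges at each vertex. The function $F$ is $W$-invariant, and hence so is $\Pi_kF$. Expand $\Pi_kF$ as in Lemma~\ref{lem:spectral}(b), and average the expansion over $W$. Two partial matchings lie in the same $W$-orbit exactly when they define isomorphic multigraphs. So $\Pi_kF$ is a constant plus a linear combination of counts $\sub(H,\cdot)$ where $H$ has at most $k$ edges. Now apply Claim~\ref{cl:components}.
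\end{proof}

Let $B$ be the event that $\pi$ and $\pi'$ have different $k$-censuses. It is symmetric in $\pi$ and $\pi'$.

\begin{lemma}\label{lem:rare}
We have $\Pb(B)\le C(d-1)^{2k}/N$.
\end{lemma}

\begin{proof}
For $k=0$ the event is empty, so let $k\ge1$. Write $\tau=(a\,b)$. Reveal the partners of $a$ and $b$. Then, for $k-1$ generations, reveal the partners of the remaining half-edges at the vertices found so far. Call the exploration \emph{clean} if $a$ and $b$ lie at different vertices and every revealed partner lies at a new vertex. We stop as soon as it fails to be clean.

At most
\[
m=2+4\sum_{i=1}^{k-1}(d-1)^i\le8(d-1)^{k-1}
\]
pairs are revealed, and at most $m+2$ vertices are seen. We may assume that $m\le M/4$, since otherwise the claimed bound is trivial. Each revealed partner is then uniform among at least $M/2$ half-edges, of which at most $d(m+2)$ lie at vertices already seen. Also, $a$ and $b$ lie at the same vertex with probability at most $1/N$. So the exploration fails to be clean with probability at most $Cm^2/N$.

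Let $T$ be the tree formed by a central edge with a complete $(d-1)$-ary tree of depth $k-1$ attached at each end. A clean exploration reveals two disjoint copies of $T$, whose central edges are the two edges being switched. After the switching we again have two disjoint copies of $T$, now centered at the new edges.

A connected subgraph with at most $k$ edges that contains a central edge lies within the corresponding copy of $T$. Such subgraphs therefore have the same counts before and after the switching. All other subgraphs are unaffected, so $B$ does not occur.
\end{proof}

From now on we fix
\[
k=\left\lfloor\frac{\log N}{3\log(d-1)}\right\rfloor.
\]
With this choice,
\begin{equation}\label{eq:k}
(d-1)^{2k}\le N^{2/3},\qquad\Pb(B)\le CN^{-1/3},\qquad\frac1{2k+2}\le\frac{3\log d}{2\log N}.
\end{equation}

\section{Variance and tails}\label{sec:var}

The key estimate is a Poincar\'e inequality for graph parameters, in which the switchings that preserve the census count at a discount.

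\begin{lemma}\label{lem:poincare}
Every graph parameter $g$ satisfies
\[
\Var g\le\frac M2\,\Eb\left[(\Delta g)^2\left(\frac1{2k+2}+\ind_B\right)\right].
\]
\end{lemma}

\begin{proof}
Put $f=\Pi_kg$, so that $\Var g=\Var f+\|g-f\|^2$. By Lemma~\ref{lem:spectral}(a) and \eqref{eq:dirichlet},
\[
\|g-f\|^2\le\frac{\langle g,\Lc g\rangle}{2k+2}\le\frac M2\cdot\frac{\Eb(\Delta g)^2}{2k+2}.
\]
Since $\Pi_k$ is an orthogonal projection commuting with $\Lc$, we have $\langle f,\Lc f\rangle=\langle g,\Lc f\rangle$. By Lemma~\ref{lem:census}, $\Delta f$ vanishes outside $B$. So \eqref{eq:dirichlet} and the Cauchy--Schwarz inequality give
\[
\Eb(\Delta f)^2=\Eb[\Delta g\,\Delta f\,\ind_B]\le\big(\Eb[(\Delta g)^2\ind_B]\big)^{1/2}\big(\Eb(\Delta f)^2\big)^{1/2}.
\]
Hence $\Eb(\Delta f)^2\le\Eb[(\Delta g)^2\ind_B]$. Using Lemma~\ref{lem:spectral}(a) once more,
\[
\Var f\le\langle f,\Lc f\rangle\le\frac M2\,\Eb[(\Delta g)^2\ind_B].\qedhere
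\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $L=1$ and $\Eb F=0$, so that $\sigma^2=M\log d/\log N$.

\emph{The variance.} Lemma~\ref{lem:poincare} and \eqref{eq:k} give
\[
\Var F\le\frac M2\left(\frac{3\log d}{2\log N}+CN^{-1/3}\right)\le C\sigma^2.
\]

\emph{The tails.} Let $\varphi(\lambda)=\Eb e^{\lambda F}$. By Jensen's inequality, $\varphi\ge1$. Expose the $M/2$ pairs of $\pi$ one at a time. The completions of two possible outcomes of a step are in bijection via a single transposition, so the Doob martingale of $F$ has increments bounded by $1$. Azuma's argument gives the preliminary bound
\begin{equation}\label{eq:azuma}
\varphi(\lambda)\le\exp(M\lambda^2/4).
\end{equation}

We apply Lemma~\ref{lem:poincare} to the graph parameter $g=e^{\lambda F/2}$. By the mean value theorem,
\[
(\Delta g)^2\le\frac{\lambda^2}4\big(e^{\lambda F(\pi)}+e^{\lambda F(\pi')}\big).
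\]
As $(\pi,\pi')$ is exchangeable and $B$ is symmetric, we obtain
\begin{equation}\label{eq:mgf}
\varphi(\lambda)-\varphi(\lambda/2)^2\le\frac{M\lambda^2}4\left(\frac{\varphi(\lambda)}{2k+2}+\Eb\big[e^{\lambda F(\pi)}\ind_B\big]\right).
\end{equation}

Suppose that $|\lambda|\le c_0/\sigma$, where $c_0^2\le1/6$. Then $M\lambda^2\le\frac16\log N$. By Cauchy--Schwarz, \eqref{eq:azuma} and \eqref{eq:k},
\[
\Eb\big[e^{\lambda F(\pi)}\ind_B\big]\le\varphi(2\lambda)^{1/2}\,\Pb(B)^{1/2}\le CN^{1/12}N^{-1/6}\le\frac{C\varphi(\lambda)}{\log N}.
\]
So \eqref{eq:mgf} yields $(1-C_1\sigma^2\lambda^2)\varphi(\lambda)\le\varphi(\lambda/2)^2$ with an absolute constant $C_1$. Decrease $c_0$ so that $C_1c_0^2\le1/2$. Then
\[
\log\varphi(\lambda)\le2\log\varphi(\lambda/2)+2C_1\sigma^2\lambda^2.
\]
We iterate this, as in the usual passage from a Poincar\'e inequality to exponential tails \cite{AS}. Since $\Eb F=0$, we have $2^n\log\varphi(\lambda/2^n)\to0$, and therefore $\log\varphi(\lambda)\le4C_1\sigma^2\lambda^2\le2$. Markov's inequality with $\lambda=\pm c_0/\sigma$ gives $\Pb(|F|\ge t\sigma)\le2e^{2-c_0t}$.

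\emph{Simple graphs.} Fix $d$. The graph $\Gb_{N,d}$ is $\Gconf_{N,d}$ conditioned to be simple, and this event has probability at least some $p_d>0$ whenever $N>d$ \cite{Wor}. Conditioning multiplies $\Eb F^2$ and the tail probabilities by at most $1/p_d$. In particular, it moves the mean by at most $C\sigma/\sqrt{p_d}$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
In a multigraph, we do not allow an independent set to contain a vertex with a loop. Consider a switching and an independent set $I$ of the old graph. Each of the two old edges has at most one of its half-edges in $I$. So at most one of the two new edges lies inside $I$, and removing one vertex makes $I$ independent in the new graph. Thus $\alpha$ is $1$-Lipschitz, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Chaos}\label{sec:chaos}

We now use a rooted version of Lemma~\ref{lem:census}. For distinct vertices $u$ and $v$, explore $\pi$ for $k$ generations from both. Call $(u,v)$ \emph{generic} if the revealed edges form two disjoint trees. This exploration reveals at most $C(d-1)^k$ pairs. As in Lemma~\ref{lem:rare}, a given pair fails to be generic with probability at most $CN^{-1/3}$.

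A family of functions $(\Gamma_{uv})_{u\ne v}$ on $\Mc$ is \emph{equivariant} if $\Gamma_{wu,wv}(w\pi)=\Gamma_{uv}(\pi)$ for every $w$ in the group $W$ from the proof of Lemma~\ref{lem:census}.

\begin{claim}\label{cl:rooted}
Let $(\Gamma_{uv})$ be equivariant. For each $\pi$, the number $(\Pi_k\Gamma_{uv})(\pi)$ is the same for all pairs $(u,v)$ that are generic in $\pi$.
\end{claim}

\begin{proof}
The family $(\Pi_k\Gamma_{uv})$ is also equivariant. Average the expansion of Lemma~\ref{lem:spectral}(b) over the subgroup of $W$ fixing $u$ and $v$. This writes $\Pi_k\Gamma_{uv}$ as a linear combination of counts of subgraphs with at most $k$ edges that are rooted at $u$ and $v$, where the roots may be isolated. By equivariance, the same coefficients serve for all pairs.

Suppose that every component of a rooted subgraph contains a root. Then all its copies lie in the explored region, so its count is the same for all generic pairs. In general we use induction on the number of components without a root. As in Claim~\ref{cl:components}, we multiply by the unrooted count of one such component, and this count does not depend on $(u,v)$.
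\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Let $a_v=\ind\{v\in S\}-|S|/N$, and define $a'_v$ in the same way from $S_t$. We have to bound $\Eb R^2$, where $R=\frac1N\sum_va_va'_v$.

Put $\Gamma_{uv}(\pi)=\Eb[a_ua_v\mid\pi]$. These functions are bounded by $1$ and form an equivariant family. By conditional independence,
\[
\Eb R^2=\frac1{N^2}\sum_{u,v}\langle\Gamma_{uv},e^{-t\Lc}\Gamma_{uv}\rangle.
\]
For the rest of the proof, norms and inner products also include an average over a uniformly random pair $u\ne v$. Write $\Lambda_{uv}=\Pi_k\Gamma_{uv}$. By Lemma~\ref{lem:spectral}(a),
\begin{equation}\label{eq:R}
\Eb R^2\le\frac1N+\|\Lambda\|^2+e^{-(2k+2)t}.
\end{equation}

Call $\pi$ \emph{good} if at least half of its pairs are generic. For good $\pi$, let $\gamma(\pi)$ be the common value of $\Lambda_{uv}(\pi)$ on generic pairs, which exists by Claim~\ref{cl:rooted}. For other $\pi$, let $\gamma(\pi)=0$. Then $\|\gamma\|^2\le2\|\Lambda\|^2$.

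The function $\Lambda-\gamma$ vanishes when $\pi$ is good and $(u,v)$ is generic. By Markov's inequality, the complementary event has probability at most $CN^{-1/3}$. Moreover $\sum_va_v=0$, so for every $\pi$ the average of $\Gamma_{uv}(\pi)$ over $u\ne v$ has absolute value at most $1/(N-1)$. Consequently,
\[
\|\Lambda\|^2=\langle\Gamma,\Lambda-\gamma\rangle+\langle\Gamma,\gamma\rangle
\le CN^{-1/6}\|\Lambda-\gamma\|+\frac{\|\gamma\|}{N-1}\le CN^{-1/6}\|\Lambda\|.
\]
Thus $\|\Lambda\|^2\le CN^{-1/3}$. Since $2k+2\ge c\log N$ by \eqref{eq:k}, the theorem follows from \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:valleys}]
It suffices to work with $G=\Gconf_{N,d}$. Put $t=\omega_N/(3d\log N)$ and $s=\omega_NN/(2\log N)$. Given $G$, let $G^1,\dots,G^K$ be independent copies of $G_t$, and let $I_i$ be a uniformly random maximum independent set of $G^i$.

With probability tending to $1$, each $G^i$ arises from $G$ by at most $s$ switchings. By the proof of Theorem~\ref{thm:ind}, we then have $\big||I_i|-\alpha(G)\big|\le s$, and removing at most $s$ vertices makes $I_i$ independent in $G$. The resulting sets have size at least $\alpha(G)-2s$, as required.

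For $i\ne j$, reversibility shows that $(G^i,G^j)$ has the law of $(G,G_{2t})$. Since $t\log N\to\infty$, Theorem~\ref{thm:chaos} gives $|I_i\cap I_j|/N\to(\alstar_d)^2$ in probability. Removing $s=o(N)$ vertices does not change this limit.
\end{proof}

\section{Cycle packings}\label{sec:sharp}

The proof of Theorem~\ref{thm:main} stops at subgraphs of logarithmic size. We now show that cycles of that length do create large fluctuations.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\ell$ be the largest integer with $\ell(d-1)^\ell\le N/2$. Then $\ell=\Theta(\log N)$ and $(d-1)^\ell=\Theta(N/\log N)$. Let $F$ be the maximum number of pairwise edge-disjoint cycles of length exactly $\ell$. This is a $2$-Lipschitz graph parameter. We compare it with the total number $X$ of $\ell$-cycles.

A \emph{potential cycle} is a partial matching that forms a cycle on $\ell$ distinct vertices. A given partial matching with $j\le2\ell$ pairs is contained in $\pi$ with probability
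\[
p_j=\prod_{i=1}^j\frac1{M-2i+1}=\big(1+\Oc(\ell^2/N)\big)M^{-j}.
\]
Hence
\[
\lambda:=\Eb X=(1+o(1))\frac{(d-1)^\ell}{2\ell}=\Theta\big(N/(\log N)^2\big).
\]
We will show that
\begin{equation}\label{eq:two}
\Cov(F,X)\ge\lambda/2\qquad\text{and}\qquad\Var X\le C\lambda.
\end{equation}
Then $\Var F\ge\Cov(F,X)^2/\Var X\ge c\lambda$, which proves the theorem.

\emph{The covariance.} Fix a potential cycle $P=\{a_1b_1,\dots,a_\ell b_\ell\}$. For $i=1,\dots,\ell$ in turn, transpose $b_i$ with the current partner of $a_i$, unless they coincide. The result $\pi^P$ is uniform among the perfect matchings that contain $P$. It retains every pair of $\pi$ that avoids the half-edges of $P$.

Let $Z$ be the number of $\ell$-cycles of $\pi$ that use a half-edge of $P$. Take an optimal packing in $\pi$, discard the cycles counted by $Z$, and add $P$. This shows that $F(\pi^P)\ge F(\pi)-Z+1$. By symmetry, each half-edge lies on $2\ell\lambda/M$ cycles of length $\ell$ in expectation. So
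\[
\Eb Z\le\frac{4\ell^2\lambda}M\le\frac{1+o(1)}d\le\frac12.
\]
Summing over the potential cycles, we get
\[
\Cov(F,X)=\sum_P\Pb(P\subseteq\pi)\big(\Eb F(\pi^P)-\Eb F(\pi)\big)\ge\lambda/2.
\]

\emph{The variance of $X$.} It suffices to show that, for each potential cycle $P$,
\begin{equation}\label{eq:cond}
\sum_Q\big(\Pb(Q\subseteq\pi\mid P\subseteq\pi)-\Pb(Q\subseteq\pi)\big)\le C,
\end{equation}
where the sum is over all potential cycles. The term $Q=P$ contributes at most $1$. If $Q$ shares no pair with $P$, its conditional probability is at most $p_{2\ell}/p_\ell=(1+\Oc(\ell^2/N))p_\ell$. These terms contribute at most $C\lambda\ell^2/N\le C$ in total.

For the remaining $Q$, the shared edges form $r\ge1$ vertex-disjoint paths with $s\ge1$ edges in total. The cycle $Q$ joins these paths by $r$ further paths of total length $\ell-s$. A joining path of length $a$ with prescribed end vertices can be chosen in at most $(d-1)^{a+1}M^{a-1}$ ways. Fix the shared paths, their order and orientations in $Q$, and the lengths of the joining paths. Then the conditional probabilities of the corresponding cycles $Q$ sum to at most
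\[
C(d-1)^{\ell-s+r}M^{-r}.
\]

For $r=1$ and a given $s$ there are at most $2\ell$ choices of these data. The total contribution is therefore at most $C\ell(d-1)^\ell/N\le C$. For $r\ge2$ there are at most $\ell^{2r}$ choices of the shared paths, $(2\ell)^r$ choices of order and orientations, and $\ell^r$ choices of lengths. The total contribution is at most
\[
C(d-1)^\ell\sum_{r\ge2}\left(\frac{2\ell^4(d-1)}M\right)^r=\Oc(\ell^8/N)=o(1).
\]
This proves \eqref{eq:cond}, and with it \eqref{eq:two}.
\end{proof}

\section{Appendix: Erd\H{o}s--R\'enyi graphs}\label{sec:ER}

Fix $a>0$, and let $G$ be the Erd\H{o}s--R\'enyi graph on $N$ vertices with edge probability $p=a/N$. The census of $G$ fluctuates on the scale $\sqrt N$. We show that this is the only source of fluctuations on that scale. In this section $k\ge1$ is arbitrary.

\begin{theorem}\label{thm:ER}
Let $F$ be an isomorphism-invariant function of graphs on $N$ vertices that changes by at most $L$ when an edge is added. Then there is a function $f$ of the $k$-census such that
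\[
\Eb\big(F(G)-f(G)\big)^2\le\frac{aL^2N}{2k+2}.
\]
On the other hand, $\Var\alpha(G)\ge(1+o(1))\,ae^{-4a}N/2$.
\end{theorem}

\begin{proof}
Let $F=\sum_PF_P$ be the Fourier--Walsh expansion of $F$, indexed by the sets $P$ of potential edges. Thus $F_P$ is a multiple of $\prod_{e\in P}(\ind\{e\in G\}-p)$. The standard formula for the total influence gives
\[
\sum_P|P|\,\Eb F_P^2=p(1-p)\sum_e\Eb\big(F(G+e)-F(G-e)\big)^2\le\frac{aL^2N}2.
\]
So $f=\sum_{|P|\le k}F_P$ satisfies the required bound. This function is an isomorphism-invariant polynomial of degree at most $k$ in the edge indicators. It is therefore a constant plus a linear combination of counts of subgraphs with at most $k$ edges, and Claim~\ref{cl:components} applies.

For the lower bound, let $m$ be the number of edges of $G$. Adding an edge never increases $\alpha$, and it decreases $\alpha$ by $1$ when both endpoints were isolated. Hence
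\[
\Cov(\alpha,m)=p(1-p)\sum_e\Eb\big[\alpha(G+e)-\alpha(G-e)\big]\le-(1-p)^{2N-4}\Var m.
\]
By Cauchy--Schwarz, $\Var\alpha\ge(1-p)^{4N-8}\Var m=(1+o(1))\,ae^{-4a}N/2$.
\end{proof}

Letting $k$ tend to infinity slowly, we see that small subgraph counts predict the independence number of $G$ with an error of smaller order than its standard deviation. This holds for every average degree $a$.

\end{document}
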